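\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Rint}{\operatorname{Rad}_{\mathrm{int}}}
\newcommand{\Rext}{\operatorname{Rad}_{\mathrm{ext}}}

\title{\bf Near-critical percolation on nonamenable graphs:\\
A short proof of the tail estimates for finite clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

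\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hutchcroft's theorem that, on a quasi-transitive graph
with $p_c<p_{2\to2}$, the percolation cluster $K$ of a vertex satisfies
\begin{align*}
\bP_p(n\le |K|<\infty)&\asymp n^{-1/2}\exp\bigl[-\Theta(|p-p_c|^2n)\bigr],\\
\bP_p(r\le \operatorname{Rad}(K)<\infty)&\asymp r^{-1}\exp\bigl[-\Theta(|p-p_c|r)\bigr]
\end{align*}
uniformly for $p$ near $p_c$, where the radius may be intrinsic or extrinsic.
The proof rests on three elementary lemmas: one application of Jensen's
inequality and two of Cauchy--Schwarz. Its only other inputs are the sharpness
of the phase transition and the Harris, BK, and tree-graph inequalities. In
particular, the critical exponents that the original proof quotes from the
literature are derived along the way.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected, locally finite graph that is
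\textbf{quasi-transitive}, meaning that its automorphism group has finitely many
orbits on $V$. \textbf{Bernoulli bond percolation} with parameter $p$ declares
the edges to be \textbf{open} independently with probability $p$, and
\textbf{closed} otherwise. We denote its law by $\bP_p$, or by $\bP_p^H$ when it
is performed on a subgraph $H$ of $G$. The \textbf{cluster} $K_v$ is the
component of $v$ in the graph of open edges, and the \textbf{critical
probability} $p_c$ is the supremum of those $p$ at which all clusters are almost
surely finite.

This paper concerns the probability that a cluster is large but finite. When $G$
is transitive and nonamenable and $p>p_c$ is fixed, Hermon and Hutchcroft
\cite{HH} proved that this probability is exponentially small in the volume.
Diskin, Easo, Ramanan Radhakrishnan, Sudakov, and Tassion \cite{DERST} recently
found the correct form of the decay on every infinite transitive graph. Neither
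result identifies the behaviour as $p\downarrow p_c$.

Hutchcroft \cite{H} determined this behaviour under the \textbf{$L^2$ boundedness
condition} $p_c<p_{2\to2}$ of \cite{Hhyp,HL2}. Here
\[
p_{2\to2}=\sup\bigl\{p\in[0,1]:\|T_p\|_{2\to2}<\infty\bigr\},
\]
where $\|T_p\|_{2\to2}$ is the norm of the matrix $T_p(u,v)=\bP_p(u\lra v)$ as an
operator on $L^2(V)$. A recent preprint \cite{OAI} announces that the condition
holds on every nonamenable quasi-transitive graph; we do not use this. Our
purpose is to prove the main results of \cite{H}, in their full generality, by a
much shorter argument.

\subsection{Statement of results}

The symbols $\preceq$, $\succeq$, and $\asymp$ denote relations holding up to
positive multiplicative constants, and all constants depend only on $G$. We
write $|K_v|$ for the number of vertices of $K_v$.

\begin{thm}[Volume; {\cite[Theorem 1.1]{H}}]\label{thm:volume}
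Suppose that $G$ is connected, locally finite, and quasi-transitive, and that
$p_c<p_{2\to2}$. There are constants $c,C,\delta>0$ such that
\[
cn^{-1/2}e^{-C|p-p_c|^2n}\le \bP_p(n\le|K_v|<\infty)\le Cn^{-1/2}e^{-c|p-p_c|^2n}
\]
whenever $|p-p_c|<\delta$, $v\in V$, and $n\ge1$.
\end{thm}

Let $\Rint(K_v)$ and $\Rext(K_v)$ be the suprema of the distances from $v$ to the
vertices of $K_v$, measured in $K_v$ and in $G$ respectively. Then
$\Rext(K_v)\le\Rint(K_v)$, and each radius is finite exactly when $K_v$ is.

\begin{thm}[Radii; {\cite[Theorem 1.2]{H}}]\label{thm:radius}
Under the same hypotheses, there are constants $c,C,\delta>0$ such that
\[
\frac cr e^{-C|p-p_c|r}\le \bP_p\bigl(r\le\Rext(K_v)<\infty\bigr)
\le \bP_p\bigl(r\le\Rint(K_v)<\infty\bigr)\le \frac Cr e^{-c|p-p_c|r}
\]
whenever $|p-p_c|<\delta$, $v\in V$, and $r\ge1$.
\end{thm}

Put $\chi(p)=\max_v\bE_p|K_v|$ and $\theta(p)=\max_v\bP_p(v\lra\infty)$. Besides
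the Harris and BK inequalities \cite[Chapter 2]{Grimmett}, we quote just two
classical facts. Both hold on every infinite, connected, locally finite,
quasi-transitive graph.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Sharpness} (\cite{AB,DT}; see \cite{AV} for the
quasi-transitive setting). We have $\chi(p)<\infty$ for $p<p_c$, and there is
$c_0>0$ such that $\bP_p(v\lra\infty)\ge c_0(p-p_c)$ for all $p\ge p_c$ and
$v\in V$.
\item\label{F2} \emph{The tree-graph inequality} (\cite{AN},
\cite[Section 6.3]{Grimmett}). For all $p<p_c$, $v\in V$, and integers $k\ge0$,
\[
\bE_p|K_v|^{k+1}\le(2k-1)!!\,\chi(p)^{2k+1}\le 2^kk!\,\chi(p)^{2k+1}.
\]
\end{enumerate}

\subsection{About the proofs and organization}

The proof in \cite{H} starts from the critical exponents known under the triangle
condition \cite{AN,BA,KN} and differentiates truncated moments of $|K_v|$ in $p$.
Controlling the positive part of the derivative requires an estimate on skinny
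clusters, a decomposition of clusters along their bridges, and an induction over
a family of differential inequalities for generating functions. We need none of
these steps, since we compare different values of $p$ directly.

\begin{enumerate}[leftmargin=*]
\item Section~\ref{sec:tools} contains the three lemmas. The first bounds an
exponential moment of a weight $\psi$ on the boundary of a finite cluster. The
second bounds $\psi$ below in terms of the volume. The third says that
probabilities of finite clusters are approximately log-convex in $p$.
\item In Section~\ref{sec:inside}, the first two lemmas give
$\chi(p_c-\eps)\preceq\eps^{-1}$. The third converts this into the upper bounds
inside the \emph{scaling window}, where $n\le|p-p_c|^{-2}$ or $r\le|p-p_c|^{-1}$.
\item In Section~\ref{sec:outside} we prove the upper bounds outside the window.
The supercritical volume bound, which is the main difficulty in \cite{H}, is
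immediate from the first two lemmas.
\item In Section~\ref{sec:lower}, the third lemma turns the upper bounds and
\ref{F1} into the lower bounds, on both sides of $p_c$ at once.
\end{enumerate}
A reader interested only in Theorem~\ref{thm:volume} may skip the three
subsections about radii.

\begin{remark}[Earlier work]\label{rem:credit}
The closest precursor is the paper of Mart\'inez-Arevalo \cite{MA} on the radius
of finite supercritical clusters in $\mathbb Z^d$. For $z=\infty$, the identity
behind Lemma~\ref{lem:exp} and its combination with Jensen's inequality appear
there, in the proofs of Corollary 3.1 and Lemma 3.2. That identity refines the
sprinkling arguments of \cite[Proposition 2.1]{Htrans} and
\cite[Section 2]{DERST}. Lemma~\ref{lem:psi}(a) and its proof come from
\cite[Proposition 3.1]{H}, where the argument is credited to Godin.

Comparing the weights of a cluster at different parameters goes back at least to
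Newman \cite{Newman}, and \eqref{eq:transfer} is a variant of the entropy bound
of Dewan and Muirhead \cite{DM}. Our use of it in Section~\ref{sec:inside}
follows Hutchcroft \cite{Htri} for the volume and van Engelenburg, Garban, Panis,
and Severo \cite{EGPS} for the radius. Other borrowed steps are identified where
they occur.

What we add is the combination of these ideas, the extension of
Lemmas~\ref{lem:exp} and \ref{lem:psi} to finite targets (so that they also give
the susceptibility bound), and the use of \eqref{eq:convex} in place of both the
skinny cluster estimate and the sprinkling arguments for the lower bounds in
\cite{H}. All three lemmas are proved in full.
\end{remark}

\section{Comparing different values of \texorpdfstring{$p$}{p}}\label{sec:tools}

From now on $G$ satisfies the hypotheses of Theorem~\ref{thm:volume}, $v$ is an
arbitrary vertex, and $K=K_v$. Since $p_c<1$, the graph is infinite. Its maximum
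degree $M$ is at least $2$, and $p_c\ge1/M$. Fix $\kappa>0$ with
\[
[p_c-3\kappa,p_c+3\kappa]\subseteq(0,p_{2\to2}),\qquad\text{and set}\qquad
N=\|T_{p_c+\kappa}\|_{2\to2}\in[1,\infty).
\]
Then $\|T_p\|_{2\to2}\le N$ for all $p\le p_c+\kappa$. Every vertex is within a
bounded distance of every orbit, so the Harris inequality gives a constant
$\alpha>0$ such that
\begin{equation}\label{eq:orbits}
\bE_p|K_u|\ge\alpha\chi(p)\quad\text{and}\quad
\bP_p(u\lra\infty)\ge\alpha\theta(p)
\qquad\text{for all $u\in V$ and $p\ge p_c-\kappa$.}
\end{equation}

\subsection{An exponential moment for the boundary}

For a finite set $S\subseteq V$, let $\partial S$ be the set of edges $e$ with one
endpoint $e^-$ in $S$ and the other endpoint $e^+$ outside $S$. For a target
$z\in V\cup\{\infty\}$, define
\[
\psi_q(S,z)=\sum_{e\in\partial S}\bP_q(e^+\lra z\text{ off }S),
\]
where ``off $S$'' means by an open path visiting no vertex of $S$. In particular,
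$\psi_q(S,z)=0$ if $z\in S$. As an argument of $\psi_q$, a cluster stands for its
vertex set.

\begin{lemma}\label{lem:exp}
If $0\le q\le p<1$ and $z\in V\cup\{\infty\}$, then
\[
\bE_p\Bigl[e^{(p-q)\psi_q(K,z)}\one(|K|<\infty,\ z\notin K)\Bigr]\le1.
\]
\end{lemma}

\begin{proof}
Give the edges independent uniform labels in $[0,1]$, and call an edge $t$-open
if its label is at most $t$. Let $I$ be the set of vertices joined to $z$ by a
$q$-open path. Given a finite set $S$ with $v\in S$ and $z\notin S$, let $D_S$ be
the set of $e\in\partial S$ such that $e^+$ is joined to $z$ by a $q$-open path
off $S$. Let $\sE_S$ be the event that
\begin{itemize}[noitemsep]
\item $S$ is connected by the $p$-open edges with both endpoints in $S$,
\item the edges of $D_S$ are $q$-closed, and
\item the edges of $\partial S\setminus D_S$ are $p$-closed.
\end{itemize}
On $\sE_S$ the whole of $\partial S$ is $q$-closed, so $S\cap I=\emptyset$.
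Moreover, every $p$-open edge leaving $S$ lies in $D_S$ and hence ends in $I$.
Thus $S$ is the vertex set of the $p$-open cluster of $v$ in the graph induced by
$V\setminus I$. This description does not involve $S$, so the events $\sE_S$ are
disjoint.

The set $D_S$ depends only on edges with no endpoint in $S$. Conditioning on
these edges and comparing with the event that $K$ has vertex set $S$, which
requires all of $\partial S$ to be $p$-closed, gives
\[
\mathbb P(\sE_S)=\bP_p\bigl(V(K)=S\bigr)\,
\mathbb E\biggl[\Bigl(\frac{1-q}{1-p}\Bigr)^{|D_S|}\biggr]
\ge\bP_p\bigl(V(K)=S\bigr)\,e^{(p-q)\psi_q(S,z)}.
\]
Here we used $(1-q)/(1-p)\ge e^{p-q}$, Jensen's inequality, and
$\mathbb E|D_S|=\psi_q(S,z)$. Now sum over $S$.
\end{proof}

\subsection{From the boundary to the volume}

\begin{lemma}\label{lem:psi}
Let $S\subseteq V$ be finite and let $|q-p_c|\le\kappa$.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
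\item If $q>p_c$, then $\psi_q(S,\infty)\succeq(q-p_c)|S|$.
\item If $q<p_c$ and $\chi(q)\ge2N/\alpha$, then
$\sum_{z\in V}\psi_q(S,z)\succeq\chi(q)|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Z=\{\infty\}$ and $m=\theta(q)$ in case (a), and take $Z=V\setminus S$ and
$m=\chi(q)$ in case (b). By \ref{F1}, $0<m<\infty$. In both cases
\[
\sum_{u\in S}\sum_{z\in Z}\bP_q(u\lra z)\ge\frac{\alpha m}{2}|S|.
\]
This follows from \eqref{eq:orbits}, since in case (b) the omitted terms with
$z\in S$ sum to $\langle\one_S,T_q\one_S\rangle\le N|S|\le\alpha m|S|/2$.

Split a simple open path from $u\in S$ to $z\in Z$ at the edge by which it leaves
$S$ for the last time. The BK inequality gives
\[
\bP_q(u\lra z)\le\sum_{e\in\partial S}T_q(u,e^-)\,\bP_q(e^+\lra z\text{ off }S).
\]
Set $g(e)=\sum_{z\in Z}\bP_q(e^+\lra z\text{ off }S)$, so that $g(e)\le m$.
Summing over $u$ and $z$ and applying Cauchy--Schwarz,
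\[
\frac{\alpha m}{2}|S|\le\sum_{e\in\partial S}(T_q\one_S)(e^-)\,g(e)
\le\bigl(MN^2|S|\bigr)^{1/2}\Bigl(m\sum_{e\in\partial S}g(e)\Bigr)^{1/2}.
\]
Hence $\sum_{z\in Z}\psi_q(S,z)=\sum_{e\in\partial S}g(e)\succeq m|S|$. This is
(b), and together with \ref{F1} it gives (a).
\end{proof}

\subsection{Approximate log-convexity}

A \textbf{finite-cluster event} is an event saying that the graph $K$ belongs to
a given family of finite subgraphs of $G$. Examples are $\{|K|<n\}$ and
$\{\Rint(K)<r\}$. No monotonicity is assumed.

\begin{lemma}\label{lem:convex}
Let $A=M/(2\kappa^2)$, let $H$ be a subgraph of $G$ containing $v$, and let $\sA$
be a finite-cluster event. If $|q-p_c|\le\kappa$ and $|h|\le\kappa$, then
\begin{equation}\label{eq:transfer}
\bP^H_{q+h}(\sA^c)\le2\bP^H_q(\sA^c)+Ah^2\,\bE^H_q\bigl[|K|\one(\sA)\bigr].
\end{equation}
If moreover $|K|\le n$ on $\sA$, then
\begin{equation}\label{eq:convex}
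\bP^H_q(\sA)^2\le e^{Ah^2n}\,\bP^H_{q-h}(\sA)\,\bP^H_{q+h}(\sA).
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be a finite connected subgraph of $H$ containing $v$. Suppose that $W$
has $a$ edges and that $b$ other edges of $H$ have an endpoint in $W$. Then
$a+b\le M|W|$ and $w_t:=\bP_t^H(K=W)=t^a(1-t)^b$. Since $q$ and $1-q$ are at
least $2\kappa$, and $1-y\ge e^{-2y}$ for $0\le y\le1/4$,
\[
w_{q-h}w_{q+h}=w_q^2\Bigl(1-\frac{h^2}{q^2}\Bigr)^a
\Bigl(1-\frac{h^2}{(1-q)^2}\Bigr)^b\ge w_q^2\,e^{-Ah^2|W|}.
\]
Take square roots, sum over the graphs $W$ allowed by $\sA$, and apply
Cauchy--Schwarz to get
\[
x:=\bE^H_q\bigl[e^{-Ah^2|K|/2}\one(\sA)\bigr]
\le\bigl(\bP^H_{q-h}(\sA)\,\bP^H_{q+h}(\sA)\bigr)^{1/2}.
\]
This implies \eqref{eq:convex}. It also implies
$\bP^H_{q+h}(\sA^c)\le1-x^2\le2(1-x)$, and \eqref{eq:transfer} follows from
$e^{-y}\ge1-y$.
\end{proof}

\section{Upper bounds inside the scaling window}\label{sec:inside}

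\subsection{The susceptibility and the volume}

We first recover the susceptibility bound of Aizenman and Newman \cite{AN} in our
setting.

\begin{prop}\label{prop:chi}
There is a constant $B$ such that $\chi(p_c-\eps)\le B/\eps$ for all
$0<\eps\le\kappa$.
\end{prop}

\begin{proof}
Let $q=p_c-\eps$ and $p=p_c-\eps/2$. We may assume that $\chi(q)\ge2N/\alpha$.
Since $K$ is finite $\bP_p$-almost surely, Lemma~\ref{lem:exp} and the inequality
$e^y\ge1+y$ give
\[
\frac\eps2\,\bE_p\bigl[\psi_q(K,z)\bigr]\le\bP_p(z\in K)\qquad\text{for all $z\in V$.}
\]
Summing over $z$ and using Lemma~\ref{lem:psi}(b), we obtain
$\eps\chi(q)\bE_p|K|\preceq\bE_p|K|$. Divide by $\bE_p|K|$, which is finite by
\ref{F1}.
\end{proof}

Suppose that $0<\eta\le\kappa/2$ and $|p-p_c|\le\eta$. Apply \eqref{eq:transfer}
with $q=p_c-\eta$ and $h=p-q\in[0,2\eta]$. Since $\bE_q^H|K|\le B/\eta$, we find
that
\begin{equation}\label{eq:window}
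\bP_p^H(\sA^c)\le2\bP^H_{p_c-\eta}(\sA^c)+4AB\eta
\end{equation}
for every subgraph $H$ containing $v$ and every finite-cluster event $\sA$.

\begin{lemma}\label{lem:volwindow}
If $|p-p_c|\le\kappa/2$, then $\bP_p(|K|\ge n)\preceq n^{-1/2}+|p-p_c|$ for all
real $n>0$. In particular, $\theta(p)\preceq|p-p_c|$.
\end{lemma}

\begin{proof}
We may assume that $n\ge1$. Let $\eta=\max\{|p-p_c|,\kappa n^{-1/2}/2\}$. Markov's
inequality gives $\bP_{p_c-\eta}(|K|\ge n)\le B/(\eta n)\preceq\eta$. Now apply
\eqref{eq:window} to $\sA=\{|K|<n\}$.
\end{proof}

\subsection{The intrinsic radius}

The intrinsic radius is not monotone in the configuration. As in Kozma and
Nachmias \cite{KN}, we therefore work with
\[
\Gamma_p(r)=\sup\bigl\{\bP_p^H(\Rint(K_u)\ge r):
H\text{ a subgraph of }G,\ u\text{ a vertex of }H\bigr\}.
\]
This is non-increasing in $r$. It is non-decreasing in $p$, because for $q<p$ we
can sample $q$-percolation on $H$ as $p$-percolation on a random subgraph of $H$.

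\begin{lemma}\label{lem:radwindow}
For all integers $r,\ell\ge1$,
\begin{align}
\Gamma_p(r+\ell)&\le\frac{\chi(p)}{\ell}\,\Gamma_p(r)
&&\text{if }p<p_c,\label{eq:step}\\
\Gamma_p(r)&\preceq r^{-1}+\max\{p-p_c,0\}
&&\text{if }p\le p_c+\kappa/2.\label{eq:radwindow}
\end{align}
\end{lemma}

\begin{proof}
Fix $H$, $u$, and $1\le j\le\ell$. Explore $K_u$ by revealing the edges with an
endpoint at intrinsic distance less than $j$ from $u$. This determines the set
$Y_j$ of vertices at intrinsic distance exactly $j$. Conditionally on the
exploration, we have $p$-percolation on the graph $H'$ obtained from $H$ by
deleting the revealed edges. If $\Rint(K_u)\ge r+\ell$, then $K_u$ contains a
geodesic of length $j+r$ starting at $u$. Its last $r$ edges start in $Y_j$ and
form a geodesic in the open subgraph of $H'$. A union bound therefore gives
\[
\bP_p^H(\Rint(K_u)\ge r+\ell)\le\bE_p^H|Y_j|\cdot\Gamma_p(r).
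\]
Since $\sum_j\bE_p^H|Y_j|\le\chi(p)$, averaging over $j$ proves \eqref{eq:step}.

Let $r$ be large enough that $\eta=8B/r\le\kappa/2$. Then $\chi(p_c-\eta)\le r/8$,
so \eqref{eq:window} and \eqref{eq:step} give
\[
\Gamma_{p_c}(2r)\le2\Gamma_{p_c-\eta}(2r)+4AB\eta
\le\frac14\Gamma_{p_c}(r)+\frac{32AB^2}{r}.
\]
The sequence $a_k=2^k\Gamma_{p_c}(2^k)$ thus satisfies $a_{k+1}\le a_k/2+64AB^2$
for large $k$, and so is bounded. By monotonicity this proves
\eqref{eq:radwindow} for $p\le p_c$. The case $p>p_c$ follows from
\eqref{eq:window} with $\eta=p-p_c$.
\end{proof}

\section{Upper bounds outside the scaling window}\label{sec:outside}

\subsection{The volume}

\begin{prop}\label{prop:volupper}
There are constants $c_1,C_1>0$ such that if $\eps=|p-p_c|\le\kappa/2$, then
\[
\bP_p(n\le|K|<\infty)\le C_1n^{-1/2}e^{-c_1\eps^2n}\qquad\text{for all real $n>0$.}
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:volwindow} we may assume that $\eps^2n\ge1$. It suffices to
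find a constant $c>0$ such that
\begin{equation}\label{eq:mgf}
\bE_p\Bigl[\bigl(e^{c\eps^2|K|}-1\bigr)\one(|K|<\infty)\Bigr]\preceq\eps,
\end{equation}
since Markov's inequality then gives
\[
\bP_p(n\le|K|<\infty)\preceq\frac{\eps}{e^{c\eps^2n}-1}
\preceq n^{-1/2}(\eps^2n)^{1/2}e^{-c\eps^2n}\preceq n^{-1/2}e^{-c\eps^2n/2}.
\]

If $p=p_c+\eps$, take $q=p_c+\eps/2$. By Lemma~\ref{lem:psi}(a), there is a
constant $c>0$ such that $(p-q)\psi_q(S,\infty)\ge c\eps^2|S|$ for every finite
$S$. By Lemma~\ref{lem:exp}, the left side of \eqref{eq:mgf} is then at most
$1-\bP_p(|K|<\infty)\le\theta(p)\preceq\eps$.

If $p=p_c-\eps$, we use the classical argument of \cite{AN}. Take
$t=\eps^2/(4B^2)$, so that $2t\chi(p)^2\le1/2$. By \ref{F2},
\[
\bE_p\bigl[e^{t|K|}-1\bigr]\le t\chi(p)\sum_{k\ge0}\bigl(2t\chi(p)^2\bigr)^k
\le2t\chi(p)\preceq\eps.\qedhere
\]
\end{proof}

\subsection{The intrinsic radius}

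\begin{prop}\label{prop:radupper}
There is a constant $c>0$ such that if $\eps=|p-p_c|\le\kappa/6$, then
\[
\bP_p\bigl(r\le\Rint(K)<\infty\bigr)\preceq r^{-1}e^{-c\eps r}
\qquad\text{for all integers $r\ge1$.}
\]
\end{prop}

\begin{proof}
By \eqref{eq:radwindow} we may assume that $\eps r\ge1$. Iterating
\eqref{eq:step} with $\ell=\lceil2B/\eps\rceil$ and then applying
\eqref{eq:radwindow}, we find a constant $c_2>0$ such that
\begin{equation}\label{eq:radsub}
\Gamma_{p_c-\eps}(r)\le2^{-\lfloor r/(2\ell)\rfloor}\,
\Gamma_{p_c-\eps}(\lceil r/2\rceil)\preceq r^{-1}e^{-c_2\eps r}.
\end{equation}
This settles the case $p<p_c$.

Now let $p=p_c+\eps$. Set $n=c_2r/(8A\eps)$ and
$\sA=\{\Rint(K)\ge r,\ |K|<n\}$. Apply \eqref{eq:convex} with $q=p$ and $h=2\eps$,
and then use \eqref{eq:radsub} and \eqref{eq:radwindow}:
\[
\bP_p(\sA)^2\le e^{c_2\eps r/2}\,\Gamma_{p_c-\eps}(r)\,\Gamma_{p_c+3\eps}(r)
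\preceq\frac\eps r\,e^{-c_2\eps r/2}.
\]
Together with Proposition~\ref{prop:volupper}, this gives a constant $c>0$ such
that
\[
\bP_p\bigl(r\le\Rint(K)<\infty\bigr)\le\bP_p(\sA)+\bP_p(n\le|K|<\infty)
\preceq\frac{(\eps r)^{1/2}}{r}e^{-2c\eps r}\preceq\frac1re^{-c\eps r}.\qedhere
\]
\end{proof}

\section{Completing the proof}\label{sec:lower}

For each lower bound, we find a suitable event at one convenient parameter and
move it to $p$ using \eqref{eq:convex}. The upper bounds already proved control
the other factor in that inequality.

\subsection{The volume}

\begin{prop}\label{prop:vollower}
There is a constant $C$ such that if $\eps=|p-p_c|\le\kappa/2$, then
\[
\bP_p(n\le|K|<\infty)\succeq n^{-1/2}e^{-C\eps^2n}\qquad\text{for all $n\ge1$.}
\]
\end{prop}

\begin{proof}
Summing the tail bound of Lemma~\ref{lem:volwindow} gives
$\bE_{p_c}[|K|\one(|K|<n)]\le C'n^{1/2}$ for a constant $C'$. Hence, by \ref{F1}
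and \eqref{eq:transfer},
\[
c_0h\le\bP_{p_c+h}(|K|\ge n)\le2\bP_{p_c}(|K|\ge n)+AC'h^2n^{1/2}
\]
for $0<h\le\kappa$. Taking $h$ to be a small constant multiple of $n^{-1/2}$
shows that $\bP_{p_c}(|K|\ge n)\succeq n^{-1/2}$. By Lemma~\ref{lem:volwindow}
again, there is a constant $L$ such that the event $\sA=\{n\le|K|<Ln\}$ has
$\bP_{p_c}(\sA)\succeq n^{-1/2}$. Now \eqref{eq:convex}, with $q=p_c$ and
$h=p-p_c$, yields
\[
n^{-1}\preceq e^{AL\eps^2n}\,\bP_{2p_c-p}(\sA)\,\bP_p(\sA).
\]
The claim follows because $\bP_{2p_c-p}(\sA)\preceq n^{-1/2}$ by
Proposition~\ref{prop:volupper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Take $\delta=\kappa/2$ and combine Propositions~\ref{prop:volupper} and
\ref{prop:vollower}.
\end{proof}

\subsection{The extrinsic radius}

\begin{prop}\label{prop:radlower}
There is a constant $C$ such that if $\eps=|p-p_c|\le\kappa/2$, then
\[
\bP_p\bigl(r\le\Rext(K)<\infty\bigr)\succeq r^{-1}e^{-C\eps r}
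\qquad\text{for all integers $r\ge1$.}
\]
\end{prop}

As in \cite[Section 4]{H}, we pass through a slightly subcritical parameter. The
first step, showing that long open paths travel far, is a variant of
\cite[Proposition 3.2]{HL2}.

\begin{proof}
Let $\eta=\max\{\eps,\kappa/(2r)\}$ and $q=p_c-\eta$. Then $\eta\le\kappa/2$ and
\begin{equation}\label{eq:eta}
\kappa/2\le\eta r\le\eps r+\kappa/2.
\end{equation}

Consider first percolation at $p_c+\eta$. Let $L\ge1$ be an integer, and suppose
that a simple open path of length $Lr$ joins $v$ to $x$. Divide its vertices
other than $v$ into $r$ consecutive blocks of size $L$. Choosing one vertex from
each block gives $L^r$ sequences $(x_1,\dots,x_r)$ for which the events
$\{v\lra x_1\},\{x_1\lra x_2\},\dots,\{x_r\lra x\}$ occur disjointly. By the BK
inequality, the expected number of sequences with this property is at most
$T_{p_c+\eta}^{r+1}(v,x)\le N^{r+1}$. At most $M^r$ vertices are at distance less
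than $r$ from $v$ in $G$. By Markov's inequality, the probability that some
simple open path of length $Lr$ from $v$ ends at one of them is therefore at most
\[
M^rN^{r+1}L^{-r}\le\Bigl(\frac{MN^2}{L}\Bigr)^r\le\frac{c_0\kappa}{4r}
\le\frac{c_0\eta}{2},
\]
where we fix the constant $L$ so that the middle inequality holds for all $r\ge1$.

An infinite cluster contains simple paths of every length starting at any of its
vertices. By \ref{F1}, with probability at least $c_0\eta/2$ there is thus an
open path of length $Lr$ from $v$ to a vertex at distance at least $r$ in $G$.
Retaining each open edge independently with probability $q/(p_c+\eta)$ produces
$q$-percolation. Asking for one such path to be retained, we obtain a constant
$C_2$ such that
\begin{equation}\label{eq:extsub}
\bP_q(\Rext(K)\ge r)\ge\frac{c_0\eta}{2}
\Bigl(\frac{p_c-\eta}{p_c+\eta}\Bigr)^{Lr}\ge\frac{c_0\eta}{2}e^{-C_2\eta r}.
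\end{equation}

Since $q<p_c$, Proposition~\ref{prop:volupper} shows that for every $\lambda>0$,
\[
\bP_q(|K|\ge\lambda r/\eta)\le C_1\eta\,(\lambda\eta r)^{-1/2}e^{-c_1\lambda\eta r}.
\]
By \eqref{eq:eta}, we can fix a large constant $\lambda$ for which this is at
most half the right side of \eqref{eq:extsub}. The event
$\sA=\{\Rext(K)\ge r,\ |K|<\lambda r/\eta\}$ then satisfies
$\bP_q(\sA)\succeq\eta e^{-C_2\eta r}$.

Finally, apply \eqref{eq:convex} with $h=p-q\in[0,2\eta]$. Since
$\bP_{q-h}(\sA)\le\Gamma_{p_c}(r)\preceq1/r$, we get
\[
\bP_p(\sA)\succeq r\,e^{-4A\lambda\eta r}\,\bP_q(\sA)^2
\succeq r\eta^2e^{-(4A\lambda+2C_2)\eta r}.
\]
The claim now follows from \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Take $\delta=\kappa/6$ and apply Propositions~\ref{prop:radupper} and
\ref{prop:radlower} to the integer $\lceil r\rceil\in[r,2r]$.
\end{proof}

\begin{remark}
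The bound $\|T_p\|_{2\to2}\le N$ was used directly only twice: in
Lemma~\ref{lem:psi} and in the first step of Proposition~\ref{prop:radlower}.
Lemma~\ref{lem:psi} fails on amenable graphs such as $\mathbb Z^d$, since
$\psi_q(S,\infty)\le|\partial S|$. In the Euclidean argument of \cite{MA}, a
capacity takes the place of the volume at this point.
\end{remark}

\section*{Glossary of notation}

\begin{description}[leftmargin=3cm,style=sameline,font=\normalfont,noitemsep]
\item[$\chi(p)$, $\theta(p)$] The maxima over $v$ of $\bE_p|K_v|$ and
$\bP_p(v\lra\infty)$. Section~\ref{sec:intro}.
\item[$M$, $\kappa$, $N$] The maximum degree, a fixed small radius around $p_c$,
and $\|T_{p_c+\kappa}\|_{2\to2}$. Section~\ref{sec:tools}.
\item[$\psi_q(S,z)$] The expected number of edges of $\partial S$ whose outer
endpoint is connected to $z$ off $S$ in $q$-percolation. Section~\ref{sec:tools}.
\item[$A$, $B$] The constants of Lemma~\ref{lem:convex} and
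Proposition~\ref{prop:chi}.
\item[$\Gamma_p(r)$] The tail of the intrinsic radius, maximized over rooted
subgraphs. Section~\ref{sec:inside}.
\end{description}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in
percolation models. \emph{Comm. Math. Phys.} 108 (1987).

\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical
behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984).

\bibitem{AV} T.~Antunovi\'c and I.~Veseli\'c. Sharpness of the phase transition
and exponential decay of the subcritical cluster size for percolation on
quasi-transitive graphs. \emph{J. Stat. Phys.} 130 (2008). arXiv:0707.1089.

\bibitem{BA} D.~J. Barsky and M.~Aizenman. Percolation critical exponents under
the triangle condition. \emph{Ann. Probab.} 19 (1991).

\bibitem{DM} V.~Dewan and S.~Muirhead. Upper bounds on the one-arm exponent for
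dependent percolation models. arXiv:2102.12123.

\bibitem{DERST} S.~Diskin, P.~Easo, R.~Ramanan Radhakrishnan, B.~Sudakov, and
V.~Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.

\bibitem{DT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the
phase transition for Bernoulli percolation and the Ising model.
\emph{Comm. Math. Phys.} 343 (2016). arXiv:1502.03050.

\bibitem{EGPS} D.~van Engelenburg, C.~Garban, R.~Panis, and F.~Severo. One-arm
exponents of high-dimensional percolation revisited. arXiv:2510.21595.

\bibitem{Grimmett} G.~Grimmett. \emph{Percolation}, second edition. Springer, 1999.

\bibitem{HH} J.~Hermon and T.~Hutchcroft. Supercritical percolation on
nonamenable graphs: Isoperimetry, analyticity, and exponential decay of the
cluster size distribution. \emph{Invent. Math.} 224 (2021). arXiv:1904.10448.

\bibitem{Hhyp} T.~Hutchcroft. Percolation on hyperbolic graphs.
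\emph{Geom. Funct. Anal.} 29 (2019). arXiv:1804.10191.

\bibitem{HL2} T.~Hutchcroft. The $L^2$ boundedness condition in nonamenable
percolation. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{H} T.~Hutchcroft. Slightly supercritical percolation on nonamenable
graphs I: The distribution of finite clusters. arXiv:2002.02916.

\bibitem{Htri} T.~Hutchcroft. On the derivation of mean-field percolation
critical exponents from the triangle condition. arXiv:2106.06400.

\bibitem{Htrans} T.~Hutchcroft. Transience and anchored isoperimetric dimension
of supercritical percolation clusters. arXiv:2207.05226.

\bibitem{KN} G.~Kozma and A.~Nachmias. The Alexander--Orbach conjecture holds in
high dimensions. \emph{Invent. Math.} 178 (2009).

\bibitem{MA} C.~Mart\'inez-Arevalo. Slightly supercritical one-arm for Bernoulli
percolation in high dimensions. arXiv:2612.24361.

\bibitem{Newman} C.~M. Newman. Some critical exponent inequalities for
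percolation. \emph{J. Stat. Phys.} 45 (1986).

\bibitem{OAI} OpenAI. Nonuniqueness of percolation on nonamenable
quasi-transitive graphs. Preprint, September 2026,
\texttt{github.com/openai/math}.

\end{thebibliography}
}
\end{document}
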